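\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1}:\ }{\hfill$\square$\par\medskip}
\title{Algebraic Shifting and Gluing of Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For arbitrary simplicial complexes $K$ and $L$ we construct a lexicographically increasing bijection from $(\Delta(K)\cap\Delta(L))\setminus\Delta(K\cap L)$ to $\Delta(K\cup L)\setminus(\Delta(K)\cup\Delta(L))$, where $\Delta$ is exterior or symmetric algebraic shifting. We deduce that the range of validity of Nevo's additive formula for unions is governed exactly by the Leray number of $K\cap L$. We also determine all possible deviations from additivity, for every bound on the Leray number. This solves Kalai's problem on shifting a union up to disjoint summands. Finally, we disprove a conjecture of Nevo on suspensions.
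\end{abstract}

\section{Introduction}

Kalai's algebraic shifting \cite{K84,K02} replaces a simplicial complex $K$ by a shifted complex $\Delta(K)$ with the same face numbers and Betti numbers. Unless stated otherwise, $\Delta$ denotes either exterior shifting over an arbitrary field $\mathbb{F}$, or symmetric shifting over a field $\mathbb{F}$ of characteristic zero.

Kalai asked how the shifted complexes of $K$, $L$, $K\cap L$ and $K\cup L$ are related \cite[Problem 13]{K02}. For finite subsets $S,V$ of $\mathbb{N}=\{1,2,\dots\}$, write $S<V$ if every element of $S$ is smaller than every element of $V$, and let $I_S^i=\{S\cup V: |V|=i,\ S<V\}$. Nevo \cite[Theorems 1.1 and 1.2]{N05} proved for exterior shifting that the \emph{additive formula}
\begin{equation}\label{add}
|I_S^i\cap\Delta(K\cup L)|=|I_S^i\cap\Delta(K)|+|I_S^i\cap\Delta(L)|-|I_S^i\cap\Delta(K\cap L)|
\end{equation}
holds for all $S$ in two cases: when $i\ge\dim(K\cap L)+2$, and when $i\geq 1$ and $K\cap L$ is a simplex. The second case is a tool in recent work on shifting surfaces \cite{BNP,KN}. For symmetric shifting, Nevo indicated how to obtain the second case and left the first one open, and Conca and R\"omer \cite{CR} treated disjoint unions. We know of no other general results on the problem.

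Our first theorem makes no assumption on the intersection. Let $<_L$ be the lexicographic order on sets of equal size. Write $S'\preceq S$ if $S'$ belongs to the smallest shifted complex containing $S$.

\begin{thm}\label{bij}
For any simplicial complexes $K$ and $L$ there is a size preserving bijection $\phi:\cA\to\cB$ between
\[
\cA=(\Delta(K)\cap\Delta(L))\setminus\Delta(K\cap L)\quad\text{and}\quad
\cB=\Delta(K\cup L)\setminus(\Delta(K)\cup\Delta(L))
\]
with the following properties.

(i) $U<_L\phi(U)$ for all $U\in\cA$.

(ii) Let $S\cup V\in\cA$, where $S<V$ and $V\notin\Delta(K\cap L)$. Then $\phi(S\cup V)=S\cup\phi_S(V)$ for a set $\phi_S(V)>S$. If $S'\preceq S$, then $S'\cup V\in\cA$ and $\phi_S(V)\le_L\phi_{S'}(V)$.
\end{thm}

A complex is \emph{$r$-Leray} if the reduced homology over $\mathbb{F}$ of each of its induced subcomplexes vanishes in all dimensions $\geq r$. Theorem \ref{bij} leads to the exact range of (\ref{add}), for every intersection.

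\begin{thm}\label{leray}
For a simplicial complex $M$ and $i\ge1$ the following are equivalent.

(a) $M$ is $(i-1)$-Leray.

(b) Formula (\ref{add}) holds for all $S$ and all $K,L$ with $K\cap L=M$.

(c) Among the pairs with $K\cap L=M$, the numbers $|I_S^i\cap\Delta(K\cup L)|$ depend only on $S$, $\Delta(K)$ and $\Delta(L)$.
\end{thm}

A $d$-dimensional complex is $(d+1)$-Leray and a simplex is $0$-Leray. So Theorem \ref{leray} contains both theorems of Nevo, and answers his question on symmetric shifting. The gain can be arbitrarily large: clique complexes of chordal graphs are $1$-Leray, so $i=2$ works for them in every dimension. By (c), outside the range given by (a) there is no formula of any kind in terms of $\Delta(K)$, $\Delta(L)$ and $M$.

Next we describe all the ways in which additivity can fail. For a nonempty set $U$ let $U^-=U\setminus\{\max U\}$, and put
\[
\rho_K(T)=|\{U\in\Delta(K): |U|=|T|+1,\ U^-\le_L T\}|.
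\]
The function $\rho_K$ determines $\Delta(K)$, since it determines the size of each $I^1_T\cap\Delta(K)$, and this is an initial segment of $I_T^1$. Hence $\Delta(K\cup L)$ is determined by the other three shifted complexes together with the \emph{defect}
\[
\delta_{K,L}=\rho_K+\rho_L-\rho_{K\cap L}-\rho_{K\cup L}.
\]
An \emph{interval} is a family $[T_1,T_2)=\{T: T_1\le_L T<_L T_2\}$, where $|T_1|=|T_2|$.

\begin{thm}\label{defect}
A function $\delta$ on the finite subsets of $\mathbb{N}$ is the defect of some pair of complexes iff

(a) $\delta$ is a finite sum of indicator functions of intervals.

\noindent For each $r\ge0$, it is the defect of some pair with an $r$-Leray intersection iff it satisfies (a) and

(b) $\delta(S\cup R)\le\delta(S'\cup R)$ whenever $|R|=r$, $S<R$ and $S'\preceq S$.
\end{thm}

The inequality $\delta_{K,L}\ge0$ is the familiar submodularity of rank (compare \cite{K90}); what is new is condition (b) and the sufficiency. As a consequence we characterize the possible quadruples of shifted complexes up to disjoint summands (Corollary \ref{stable}). We do not obtain a characterization without such summands.

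\medskip
Outline: Section \ref{back} recalls the definitions and the known results that we use. Section \ref{split} constructs the map $\phi$. Section \ref{union} proves Theorems \ref{bij}, \ref{leray} and \ref{defect}. Section \ref{susp} deals with suspensions, which are unions of two cones, and disproves \cite[Conjecture 6.2]{N05}.

\section{Algebraic Background}\label{back}

All complexes are finite and contain the empty set. Explicitly, $S'\preceq S$ means that $|S'|\le|S|$ and that, for each $c\le |S'|$, the $c$-th largest element of $S'$ is at most the $c$-th largest element of $S$. Equivalently, $S'$ is reached from $S$ by \emph{steps} of two kinds: deleting the least element, and replacing an element $t>1$ by $t-1$ when $t-1$ is not in the set. A complex is shifted iff it is closed downwards under $\preceq$.

Let all the complexes under discussion have their vertices in $[n]$, and let $k=\mathbb{F}(a_{lv}: l,v\in[n])$ be a field of rational functions. Let $E$ be the exterior algebra (for exterior shifting) or the polynomial ring (for symmetric shifting) over $k$ in $e_1,\dots,e_n$. The ideal $J_K\subseteq E$ is spanned by the products of $e_v$'s whose support is not in $K$. Thus
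\begin{equation}\label{ideals}
J_{K\cap L}=J_K+J_L,\qquad J_{K\cup L}=J_K\cap J_L.
\end{equation}

Put $f_l=\sum_v a_{lv}e_v$. A \emph{monomial} is a nonzero product $f_{l_1}\cdots f_{l_j}$ with $l_1\le\dots\le l_j$. Monomials of equal degree are ordered lexicographically by $(l_1,\dots,l_j)$. For a homogeneous $g\neq0$, let $\ini(g)$ be the largest monomial occurring in $g$, and let $\ini(J)$ be the set of all $\ini(g)$ with $g\in J$. The order is multiplicative: $\ini(f_lg)=\pm f_l\ini(g)$ whenever the right hand side is nonzero. For $T=\{t_1<\dots<t_j\}\subseteq[n]$ define
\[
\mu(T)=\begin{cases} f_{t_1}f_{t_2}\cdots f_{t_j}&\text{(exterior case)},\\ f_{t_1+j-1}f_{t_2+j-2}\cdots f_{t_j}&\text{(symmetric case)}.\end{cases}
\]
The map $\mu$ is an order preserving bijection from the $j$-subsets of $[n]$ onto a final segment of the monomials of degree $j$. In the exterior case this segment consists of all monomials, and in the symmetric case of those in $f_j,\dots,f_n$. In both cases Kalai's definition reads
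\[
\Delta(K)=\{T\subseteq[n]:\mu(T)\notin\ini(J_K)\}.
\]

We use two known results. For the first see \cite{BK,K02} and \cite[Section 1.2]{N07}.

\begin{thm}\label{basic}
$\Delta(K)$ is a shifted complex with the same $f$-vector and Betti numbers as $K$. It depends only on the isomorphism type of $K$, and not on $n$. If $K\subseteq L$ then $\Delta(K)\subseteq\Delta(L)$. If $K$ is shifted then $\Delta(K)=K$.
\end{thm}

\begin{thm}\label{reg}
$M$ is $r$-Leray iff every inclusion-minimal subset of $\mathbb{N}$ that is not in $\Delta(M)$ has at most $r+1$ elements.
\end{thm}

Theorem \ref{reg} combines three facts. By Hochster's formula, $M$ is $r$-Leray iff its Stanley--Reisner ideal has regularity at most $r+1$ (see \cite{KM}). Both shifting operators preserve extremal Betti numbers, and hence regularity \cite{AH,AHH00}. For a shifted complex the regularity is the largest size of a minimal nonface \cite{AHH98}. See also \cite[Sections 7.4 and 11.4]{HH}.

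Since $\Delta(M)$ is shifted, we obtain:
\begin{equation}\label{tail}
\begin{array}{c}
\text{if $M$ is $r$-Leray, $U\notin\Delta(M)$ and $|U|\ge r+1$,}\\
\text{then the last $r+1$ elements of $U$ form a nonface of $\Delta(M)$.}
\end{array}
\end{equation}

\section{Shifting and Splittings of Relations}\label{split}

Fix $K$ and $L$, and let $\cA,\cB$ be as in Theorem \ref{bij}. A \emph{splitting} of $U\in\cA$ is a pair $(p,q)\in J_K\times J_L$ of homogeneous elements of degree $|U|$ with $\ini(p+q)=\mu(U)$. Splittings exist by (\ref{ideals}). As $\mu(U)$ lies in neither $\ini(J_K)$ nor $\ini(J_L)$, every splitting has $p,q\ne0$ and
\[
\ini(p)=\ini(q)>\mu(U).
\]
Call a splitting of $U$ \emph{optimal} if $\ini(p)$ is as small as possible. The image of $\mu$ is a final segment, so we may define $\phi(U)$ by
\[
\mu(\phi(U))=\ini(p),\quad\text{where $(p,q)$ is an optimal splitting of $U$.}
\]
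Clearly $U<_L\phi(U)$. This is the usual pairing by elimination between two filtrations of a vector space, as in persistent homology \cite{ELZ}. Pairs of ideals for which no such cancellation is needed are studied in \cite{CS}.

\begin{prop}\label{isbij}
$\phi$ is a bijection from $\cA$ to $\cB$.
\end{prop}
\begin{pf}
Let $(p,q)$ be an optimal splitting of $U$. As $\ini(p)=\ini(q)$, the set $\phi(U)$ is in neither $\Delta(K)$ nor $\Delta(L)$. If it were not in $\Delta(K\cup L)$, some $z\in J_K\cap J_L$ would have the same leading term as $p$, and $(p-z,q+z)$ would be a better splitting of $U$. So $\phi(U)\in\cB$.

Suppose that $U<_LU'$ and $\phi(U)=\phi(U')$, and let $(p',q')$ be an optimal splitting of $U'$. For every $c\in k$ the pair $(p'-cp,\,q'-cq)$ is a splitting of $U'$, and for a suitable $c$ it is better than $(p',q')$. This contradiction shows that $\phi$ is injective.

The inclusions in Theorem \ref{basic} give the following identity of indicator functions:
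\begin{equation}\label{ind}
\one_{\Delta(K)}+\one_{\Delta(L)}-\one_{\Delta(K\cap L)}-\one_{\Delta(K\cup L)}=\one_{\cA}-\one_{\cB}.
\end{equation}
Shifting preserves $f$-vectors, so summing over all sets gives $|\cA|=|\cB|$.
\end{pf}

The next proposition lets us transport splittings from one set to another. It is an infinitesimal form of the standard argument that generic initial ideals are Borel-fixed (see \cite{HH}).

\begin{prop}\label{theta}
Let $S'$ be obtained from $S\subseteq[n]$ by one step, and let $m\ge1$. There is an additive map $\theta:E\to E$, mapping every ideal $J_K$ into itself, such that for every $m$-set $W\subseteq[n]$ with $S<W$,
\[
\ini(g)=\mu(S'\cup W)\quad\Longrightarrow\quad\ini(\theta g)=\mu(S\cup W).
\]
\end{prop}
\begin{pf}
If the step deletes $\min S$, then $\mu(S\cup W)=f_l\,\mu(S'\cup W)$ for an index $l$ that depends only on $S$ and $m$. Let $\theta$ be multiplication by $f_l$.

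Otherwise $\mu(S\cup W)$ arises from $w=\mu(S'\cup W)$ by replacing one factor $f_l$ by $f_{l+1}$, where again $l$ does not depend on $W$. Let $\theta$ be the derivation $\sum_v a_{l+1,v}\,\partial/\partial a_{lv}$ of $k$, extended to a derivation of $E$ by $\theta e_v=0$. It maps every $J_K$ into itself, sends $f_l$ to $f_{l+1}$, and kills the other $f$'s.

For a monomial $z$, either $\theta z=0$, or $\theta z=cz^+$, where $c$ is the exponent of $f_l$ in $z$ and $z^+$ is $z$ with one $f_l$ replaced by $f_{l+1}$. We have $\theta w\neq0$, because $c=1$ in the exterior case and the characteristic is zero in the symmetric case. Also $w<w^+$, and $z<w$ implies $z^+<w^+$ whenever $z^+$ is defined. So if $g=\sum_{z\le w}c_zz$ with $c_w\ne0$, then the largest monomial in $\theta g=\sum(\theta c_z)z+\sum c_z\,\theta z$ is $w^+=\mu(S\cup W)$.
\end{pf}

\section{Shifting Unions}\label{union}

\subsection{A proof of Theorem \ref{bij}}

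\begin{pf}[Proof of Theorem \ref{bij}]
It remains to prove (ii). Let $S$ and $V$ be as there. If $S'\preceq S$, then $S'\cup V\preceq S\cup V$. So $S'\cup V$ lies in $\Delta(K)\cap\Delta(L)$, and since it contains $V$ it lies in $\cA$.

For $S=\emptyset$ there is nothing to prove. Let $S'$ be obtained from $S$ by one step, and assume by induction that $\phi(S'\cup V)=S'\cup W$ with $S'<W$. By (i) we have $V<_LW$, and hence $S<W$. Let $(p,q)$ be an optimal splitting of $S'\cup V$, and take $\theta$ from Proposition \ref{theta} with $m=|V|$. Then $(\theta p,\theta q)$ is a splitting of $S\cup V$, and $\ini(\theta p)=\mu(S\cup W)$. Therefore
\[
S\cup V<_L\phi(S\cup V)\le_L S\cup W.
\]
Thus $\phi(S\cup V)$ begins with $S$, and $\phi_S(V)\le_LW=\phi_{S'}(V)$. The inequality for a general $S'\preceq S$ follows by composing steps.
\end{pf}

\subsection{When is shifting additive?}

\begin{pf}[Proof of Theorem \ref{leray}]
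(a)$\Rightarrow$(b). Let $U\in\cA\cap I_S^i$. By (\ref{tail}), $U\setminus S\notin\Delta(M)$, so $\phi(U)\in I_S^i$ by Theorem \ref{bij}(ii). The families $I^i_S$ partition the sets of size at least $i$. Hence $\phi$ restricts to a bijection from $\cA\cap I_S^i$ to $\cB\cap I_S^i$, and (\ref{add}) follows from (\ref{ind}). In particular, (\ref{add}) holds for disjoint unions for every $i\geq1$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(b). Let $K\cap L=M$, and let $K'$ and $M'$ be copies of $K$ and $M$ on new vertices. The pairs $(K\dcup M',L)$ and $(K'\dcup M,L)$ both have intersection $M$, and their first members are isomorphic. Their unions are $(K\cup L)\dcup M'$ and $K'\dcup L$. By (c), the shifted complexes of these two unions have equally many faces in $I_S^i$. By additivity for disjoint unions, this equality is (\ref{add}).

(b)$\Rightarrow$(a). Suppose that $M$ is not $(i-1)$-Leray. By Theorem \ref{reg}, $\Delta(M)$ has a minimal nonface $U$ of size $j>i$. Take the joins $K=\sigma*M$ and $L=\tau*M$, where $\sigma$ and $\tau$ are disjoint simplices, each on $\max U$ new vertices. Then $K\cap L=M$. Moreover $U\in\Delta(\sigma)=\Delta(\tau)$, so $U\in\cA$.

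Sum (\ref{add}) over all $S$ with $|S|=j-i$ and $\min S\le\min U$. By (\ref{ind}), $\cA$ and $\cB$ contain equally many $j$-sets whose least element is at most $\min U$. Since $\phi$ is increasing, it must match these two families. Hence $\min\phi(U)=\min U$.

Write $\mu(U)=f_mw$ with $w=\mu(U\setminus\{\min U\})$, and note that $m\le\max U$. Let $I$ be the ideal $(f_1,\dots,f_m)$, and let $(p,q)$ be an optimal splitting of $U$. As $\mu(\phi(U))$ begins with $f_m$, both $p$ and $q$ lie in $I$.

We claim that $I\cap J_K=IJ_K$. Replace $m$ of the $e_v$, $v\in\sigma$, by $f_1,\dots,f_m$. This gives a new basis of $E_1$. The minimal nonfaces of $K$ avoid $\sigma$, so $I$ and $J_K$ are generated by products of elements from two disjoint parts of this basis. The claim follows, and likewise $I\cap J_L=IJ_L$. Consequently
\[
p+q=f_1h_1+\dots+f_mh_m\quad\text{with homogeneous } h_1,\dots,h_m\in J_M.
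\]
Modulo $f_1,\dots,f_{m-1}$, the left hand side still has leading monomial $f_mw$, and the right hand side is $f_mh_m$. So $w$ occurs in $h_m$. No monomial $w'>w$ occurs in $h_m$, since $f_mw'$ would be nonzero modulo $f_1,\dots,f_{m-1}$ and larger than $f_mw$. Thus $w\in\ini(J_M)$, that is, $U\setminus\{\min U\}\notin\Delta(M)$. This contradicts the minimality of $U$.
\end{pf}

\noindent\textbf{Remarks}: (1) For a $d$-dimensional $M$, the value $i=d+2$ is the least one that works exactly when $\tilde H_d(M;\mathbb{F})\ne0$.

(2) By the case $i=1$, the simplices are the only complexes $M$ such that gluing along $M$ always yields a shifted complex determined by $\Delta(K)$ and $\Delta(L)$. For these the defect is zero. In particular $\rho_{K\dcup L}=\rho_K+\rho_L$.

\subsection{Which defects occur?}

By (\ref{ind}) and Theorem \ref{bij}(i),
\begin{equation}\label{cross}
\delta_{K,L}(T)=|\{U\in\cA: U^-\le_LT<_L\phi(U)^-\}|.
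\end{equation}
In particular $\delta_{K,L}\ge0$. The next proposition provides the building blocks for Theorem \ref{defect}.

\begin{prop}\label{block}
Let $R_1<_LR_2$ be sets of size $s\ge1$, let $a=\min R_1-1$, and let $\Gamma\subseteq 2^{[a]}$ be a shifted complex. Then
\[
\eta(\Gamma,R_1,R_2)=\sum_{S\in\Gamma}\one_{[S\cup R_1,\,S\cup R_2)}
\]
is the defect of a pair of complexes with an $s$-Leray intersection.
\end{prop}
\begin{pf}
Let $R_0=\{a+1,\dots,a+s\}$. For $c=0,1,2$ put $F_c=R_c\cup\{\max R_c+1\}$ and
\[
M_c=\{G\subseteq[\max F_c]:F_c\not\preceq G\}.
\]
This is a shifted complex. Whether $F_c\preceq G$ depends only on the last $s+1$ elements of $G$, so $M_c$ is $s$-Leray by Theorem \ref{reg}.

Let $\Omega\subseteq2^{[a]}$ be a shifted complex or the empty family, and put
\[
M_c(\Omega)=M_c\cup\{S\cup F_c:S\in\Omega\}.
\]
This is also a shifted complex. Indeed, if $G\preceq S\cup F_c$ and $G\notin M_c$, then $G=S'\cup F_c$ with $S'\preceq S$. As shifted complexes are fixed by $\Delta$,
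\begin{equation}\label{nu}
\rho_{M_c(\Omega)}-\rho_{M_c}=\nu_c^\Omega,\quad\text{where }\ \nu_c^\Omega(T)=|\{S\in\Omega:S\cup R_c\le_LT\}|.
\end{equation}
(Only sets of equal size are compared.)

A subset of $[a]\cup F_c$ belongs to $M_c$ iff it does not contain $F_c$. So the subcomplex of $M_c(\Omega)$ induced on $[a]\cup F_c$ is a copy of $M_0(\Omega)$, via the order preserving bijection of the vertex sets. Let $N(\Omega)$ be obtained by gluing disjoint copies of $M_1(\Omega)$ and $M_2(\Omega)$ along these subcomplexes. We claim that
\begin{equation}\label{claim}
\rho_{N(\Gamma)}-\rho_{N(\emptyset)}=\nu_2^\Gamma.
\end{equation}

Let $P=2^{[a]}$ and $h=\rho_{N(P)}-\rho_{N(\emptyset)}$. The complex $M_0(P)$ is a simplex, so the pair $(M_1(P),M_2(P))$ has defect zero. The pair $(M_1,M_2)$ has nonnegative defect. With (\ref{nu}) this gives
\[
h\ge\nu_1^P+\nu_2^P-\nu_0^P.
\]
At a set $T=S\cup R_2$ with $S\subseteq[a]$, each of the three functions on the right counts the sets $S'\subseteq[a]$ with $S'\le_LS$. So $h\ge\nu_2^P$ at these sets, which are the only places where $\nu_2^P$ increases. Since $\Delta(N(\emptyset))\subseteq\Delta(N(P))$, the function $h$ is nonnegative and lexicographically nondecreasing. Hence $h\ge\nu_2^P$ everywhere.

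On the other hand, for $\Omega\subseteq\Omega'$ the complexes $M_2(\Omega')$ and $N(\Omega)$ have intersection $M_2(\Omega)$ and union $N(\Omega')$. Their defect is nonnegative, so
\[
\rho_{N(\Omega')}-\rho_{N(\Omega)}\le\nu_2^{\Omega'}-\nu_2^{\Omega}.
\]
The two instances $\emptyset\subseteq\Gamma$ and $\Gamma\subseteq P$ add up to $h\le\nu_2^P$. Therefore both are equalities, and (\ref{claim}) follows.

Now take $K=M_1(\Gamma)$ and $L=N(\emptyset)$. Then $K\cap L=M_1$ and $K\cup L=N(\Gamma)$. By (\ref{nu}) and (\ref{claim}), $\delta_{K,L}=\nu_1^\Gamma-\nu_2^\Gamma=\eta(\Gamma,R_1,R_2)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{defect}]
\emph{Necessity.} Condition (a) follows from (\ref{cross}). Let $K\cap L$ be $r$-Leray, and let $R,S,S'$ be as in (b). Consider a set $U$ that is counted in (\ref{cross}) for $T=S\cup R$, and let $V$ consist of its last $r+1$ elements. By (\ref{tail}) and Theorem \ref{bij}(ii), $U$ and $\phi(U)$ have the same first $|S|$ elements. As $T$ lies between $U^-$ and $\phi(U)^-$, these elements form the set $S$. So $U=S\cup V$, and
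\[
V^-\le_LR<_L\phi_S(V)^-\le_L\phi_{S'}(V)^-.
\]
Thus $S'\cup V$ is counted for $T=S'\cup R$. The map $S\cup V\mapsto S'\cup V$ is injective, which proves (b).

\emph{Sufficiency.} A function satisfying (a) satisfies (b) trivially for large $r$, so it is enough to realize $\delta$ under both conditions. If $r=0$, then (b) gives $0\le\delta\le\delta(\emptyset)=0$, and we take $K=L$ to be a point.

Let $r\geq1$. Defects add when we take disjoint unions of pairs, and a disjoint union of $r$-Leray complexes is $r$-Leray. So it suffices to write $\delta$ as a sum of functions from Proposition \ref{block} with $s\le r$. On the sets of size less than $r$, condition (a) provides such a sum, with $\Gamma=\{\emptyset\}$.

Every other set is uniquely of the form $S\cup R$ with $|R|=r$ and $S<R$. For an $r$-set $R$ put $\delta_S(R)=\delta(S\cup R)$ if $S<R$, and $\delta_S(R)=0$ otherwise. By (a) there is an $r$-set $R^*$ with $\delta(R)=0$ for all $R\ge_LR^*$. By (b), all the $\delta_S$ vanish on these $R$ too. Hence $\delta_S$ is identically zero unless $S<R^*$, which leaves finitely many $S$.

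By (a), each $\delta_S$ is a finite integer combination of indicator functions of final segments of $<_L$. This order is a well-order on the $r$-sets. So there are $r$-sets $R_1<_L\dots<_LR_m$ such that every $\delta_S$ is constant on each interval $[R_l,R_{l+1})$ and vanishes outside $[R_1,R_m)$. For $t\ge1$ let
\[
\Gamma_{l,t}=\{S:\delta_S(R_l)\ge t\}\subseteq2^{[\min R_l-1]}.
\]
By (b), each $\Gamma_{l,t}$ is a shifted complex or is empty. On the sets of size at least $r$ we have $\delta=\sum_{l,t}\eta(\Gamma_{l,t},R_l,R_{l+1})$, where the sum is over the finitely many nonempty $\Gamma_{l,t}$.
\end{pf}

\noindent\textbf{Remark}: By (b), if $K\cap L$ is $r$-Leray and the defect vanishes on all $r$-sets, then it vanishes on all larger sets. For example, suppose that $K\cap L$ is the clique complex of a chordal graph. If (\ref{add}) holds with $i=1$ for the edges, then it holds with $i=1$ in all dimensions, and so determines $\Delta(K\cup L)$.

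\subsection{Which quadruples occur?}

Call a quadruple of shifted complexes \emph{realizable} if it has the form
\[
(\Delta(K),\ \Delta(L),\ \Delta(K\cap L),\ \Delta(K\cup L)).
\]
Write $A\sqcup B=\Delta(A\dcup B)$, so that $\rho_{A\sqcup B}=\rho_A+\rho_B$. Suppose we add a disjoint summand $X$ to $K$, a summand $Y$ to $L$, and a summand $Z$ to both. A realizable quadruple $(A,B,C,D)$ then becomes
\begin{equation}\label{stab}
(A\sqcup X\sqcup Z,\ \ B\sqcup Y\sqcup Z,\ \ C\sqcup Z,\ \ D\sqcup X\sqcup Y\sqcup Z).
\end{equation}
Up to this operation, Kalai's problem has the following answer.

\begin{cor}\label{stable}
Let $A,B,C,D$ be shifted complexes. The quadruple (\ref{stab}) is realizable for some complexes $X,Y,Z$ iff
\[
f(A)+f(B)=f(C)+f(D)\quad\text{and}\quad\rho_A+\rho_B\ge\rho_C+\rho_D.
\]
\end{cor}
\begin{pf}
The conditions hold for realizable quadruples and are unaffected by (\ref{stab}), so they are necessary.

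Conversely, let $\delta=\rho_A+\rho_B-\rho_C-\rho_D$. It is nonnegative, it is a finite integer combination of indicator functions of final segments, and by the first condition it is eventually zero on the sets of each size. So it satisfies (a) of Theorem \ref{defect}, and $\delta=\delta_{K',L'}$ for some $K',L'$. Let $Z=K'\cap L'$, let $Z_1,Z_2$ be new copies of $Z$, and place $A,B,C$ on new disjoint vertex sets. Put
\[
X=K'\dcup C,\quad Y=L'\dcup C,\quad K=A\dcup X\dcup Z_1,\quad L=B\dcup Y\dcup Z_2.
\]
Then $K\cap L=C\dcup Z$, so the first three entries of (\ref{stab}) are as required. Since $\delta_{K,L}=\delta$, we get $\rho_{K\cup L}=\rho_D+\rho_X+\rho_Y+\rho_Z$, which gives the fourth.
\end{pf}

\noindent\textbf{Remark}: The summands cannot be dropped, even if we add the conditions of Theorem \ref{bij}. Let $C$ be the graph on $[5]$ with edges $12,13,14,23,24$, let $A=B=C\cup\{15\}$, and let $D=A\cup\{34\}$. The map $15\mapsto34$ satisfies (i) and (ii). In a realization, $K\cap L$ would be disconnected, hence equal to $K_4$ minus an edge together with an isolated vertex. That vertex would have degree two in $K\cup L$. So $K\cup L$ would be built by repeatedly adding vertices of degree at most two. Such a graph is independent in the $2$-hyperconnectivity and plane rigidity matroids, which means that $34\notin\Delta(K\cup L)$ (see \cite{K85,K02}).

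\begin{prob}
Characterize the realizable quadruples themselves.
\end{prob}

\section{Shifting Suspensions}\label{susp}

In this section $\Delta$ is exterior shifting. The suspension $\Sigma Z$ is the union of two cones that intersect in $Z$. Murai \cite{M} proved that $\Delta(\Sigma Z)\le_L\Delta(\Sigma\Delta(Z))$ for every complex $Z$. This means that in each dimension the lexicographically first set in the symmetric difference, if there is one, belongs to $\Delta(\Sigma Z)$. Nevo \cite[Conjecture 6.2]{N05} conjectured that whether this inequality is strict depends only on the topological space that $Z$ triangulates. The following example disproves this.

\begin{thm}
Let $X$ consist of all subsets of $[6]$ of size at most $3$, and let $Y$ be obtained from $X$ by a stellar subdivision of each of its $20$ triangles. Then $\Delta(\Sigma X)=\Delta(\Sigma\Delta(X))$, but $\Delta(\Sigma Y)\ne\Delta(\Sigma\Delta(Y))$.
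\end{thm}
\begin{pf}
The equality holds because $X$ is shifted.

Let $Z$ be a $2$-dimensional complex on $n\ge5$ vertices with $H^1(Z;\mathbb{F})=0$, and let $Q=E/J_Z$ be its exterior face ring. Take a generic basis $f_1,\dots,f_{n+2}$ for $\Sigma Z$. Subtracting combinations of $f_1,f_2$ from the later $f_l$ does not change the span of any initial segment of monomials. So we may assume that $f_1=w_1+g_1$, $f_2=w_2+g_2$, and $f_l=g_l$ for $l\ge3$. Here $w_1,w_2$ form a basis of the span of the two new vertices, and the $g_l\in Q_1$ are generic. In particular $g_3,\dots,g_{n+2}$ span $Q_1$.

The degree $4$ part of the face ring of $\Sigma Z$ is $w_1Q_3\oplus w_2Q_3$. In it, the monomials divisible by $f_1f_2$ span
\[
H=\{w_1g_2y-w_2g_1y:y\in Q_2\}.
\]
The monomials divisible by $f_1$ span $H+w_1Q_3$. The monomials $\mu(T)$ with $T^-\le_L\{1,3,5\}$ span $H+w_1(g_3g_4Q_1+g_3g_5Q_1)$. Up to a rescaling of the vertices, multiplication by $g_1$ is the coboundary map, so its kernel on $Q_2$ is $g_1Q_1$. Hence the last two spans coincide iff
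\begin{equation}\label{star}
Q_3=g_1g_2Q_1+g_3g_4Q_1+g_3g_5Q_1.
\end{equation}
Thus (\ref{star}) holds iff every $4$-set $T\in\Delta(\Sigma Z)$ containing $1$ has $T^-\le_L\{1,3,5\}$. It suffices to show that (\ref{star}) holds for $Z=Y$ and fails for $Z=\Delta(Y)$. Both complexes have $26$ vertices, $60$ triangles, $\beta_1=0$ and $\beta_2=10$.

Let $v$ be the vertex of $Y$ that subdivides $\{a,b,c\}$. The restrictions of $g_1g_2$, $g_3g_4$, $g_3g_5$ to the coordinates $a,b,c$ are linearly independent, as one sees by specializing them to $e_be_c$, $e_ae_b$, $e_ae_c$. So their products with $e_v$ span the three triangles at $v$. Every triangle of $Y$ contains such a vertex, and (\ref{star}) follows.

The complex $\Delta(Y)$ is shifted, so exactly $\beta_2=10$ of its triangles avoid $1$. They cannot all lie in $\{2,3,4,5\}$, and hence $\{2,3,6\}\in\Delta(Y)$. Of the other $50$ triangles, at most $24+23$ contain $\{1,2\}$ or $\{1,3\}$. So at least three have the form $\{1,b,c\}$ with $4\le b<c$, and hence $\{1,4,6\}\in\Delta(Y)$. By shiftedness, these two faces force $3+9=12$ triangles inside $[6]$. Now set $e_v=0$ for all $v>6$. The left hand side of (\ref{star}) then has dimension at least $12$, while the right hand side has dimension at most $4+4+3=11$.
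\end{pf}

\end{document}
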